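\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vro}{\varrho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\wn}[2]{\|#1\|_{H^{#2}_\tau}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{Nonlinear stability of a background magnetic field for the 3D ideal MHD equations with velocity damping in the whole space}
\author{Claude}
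\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonzero constant magnetic field is nonlinearly stable for the isentropic compressible MHD equations in $\R^3$ with velocity damping and with neither viscosity nor resistivity. The initial velocity is small in $H^3$, and the perturbations of the density and the field are small in a version of $H^3$ that is summable along the field. The estimates are uniform in the incompressible and strong friction limits, so they also give global solutions of the incompressible system and of the Darcy magnetic relaxation equations. The field lines converge to a self-similar heat flow of area-preserving maps, determined by the way the initial field connects $x_3=-\infty$ to $x_3=+\infty$. For general data the velocity gradient is not integrable in time. The proof combines enhanced dissipation with nonlinear multipliers for which the terms that lose a derivative cancel exactly.
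\end{abstract}

\tableofcontents

\section{Introduction}

A perfectly conducting fluid carries its magnetic field lines with it. If the fluid also rubs against a background at rest, as the ions of a weakly ionized gas do against the neutrals, it loses energy while the connectivity of the field is preserved. This process is called magnetic relaxation \cite{Moffatt}. Its most basic question is whether a slightly braided uniform field straightens out smoothly, or whether shocks and current sheets form on the way.

Friction is a very weak form of dissipation. It acts on the velocity alone and has no smoothing effect. Moreover, magnetic tension transmits it only along the field lines, so a three-dimensional perturbation decays no faster than a solution of the one-dimensional heat equation.

We consider the ideal compressible magnetohydrodynamic (MHD) equations with velocity damping in $\R^3$,
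\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\eta^2\rho(\p_tu+u\cdot\nabla u)+\rho u+\ep^{-2}\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B=B\cdot\nabla u-B\dv u,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
near the steady state $(\rho,u,B)=(1,0,e_3)$. The pressure law $P$ is smooth with $P'(1)=1$, and $\ep,\eta>0$. Any constant state at rest with a nonzero field and a positive sound speed reduces to this one by a rotation and a change of units. Then $\ep$ is the ratio of the Alfv\'en speed to the sound speed, and $\eta$ is the ratio of the Alfv\'en speed to the friction coefficient. Put
\[
\rho=1+\ep\vro,\qquad B=e_3+b,\qquad D_t=\p_t+u\cdot\nabla,
\]
and introduce the scaled total pressure
\[
q:=\ep^{-1}\big(P(\rho)-P(1)\big)+\ep\big(b_3+\tfrac12|b|^2\big).
\]
The perturbation solves
\begin{equation}\label{eqr}
\left\{\begin{aligned}
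&D_t\vro+\ep^{-1}\rho\dv u=0,\\
&\rho(\eta^2D_tu+u)=B\cdot\nabla b-\ep^{-1}\nabla q,\\
&D_tb=B\cdot\nabla u-B\dv u,\qquad\dv b=0,\\
&(\vro,u,b)|_{t=0}=(\vro_0,u_0,b_0).
\end{aligned}\right.
\end{equation}
We denote by $X(t,\cdot)$ the flow of $u$, with $X(0,\cdot)=\mathrm{id}$. For $1\le p\le\infty$ we set
\[
\Omega_n:=\R^2\times(n,n+1),\qquad
\|f\|_{\ell^pH^m}:=\big\|(\|f\|_{H^m(\Omega_n)})_{n\in\mathbb Z}\big\|_{\ell^p}.
\]
Thus $\ell^1H^m\subset\ell^2H^m=H^m$, and $\|f\|_{\ell^1H^m}\le C_\sigma\|\langle x_3\rangle^\sigma f\|_{H^m}$ for $\sigma>\frac12$.

\begin{theo}\label{main}
Let $m\ge3$ be an integer and let $\Lambda\ge1$. There are $\delta_0,C>0$, depending only on $m$, $P$ and $\Lambda$, with the following property. If $\ep,\eta\in(0,\Lambda]$, $\dv b_0=0$ and
\begin{equation}\label{small}
A_0:=\eta\|u_0\|_{H^m}+\|(\vro_0,b_0)\|_{\ell^1H^m}\le\delta_0,
\end{equation}
then \eqref{eqr} has a unique solution $(\vro,u,b)\in C([0,\infty);H^m)$. For all $t\ge0$ and $|\al|\le m$,
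\begin{gather}
\|\p^\al(\vro,\eta u,b)(t)\|_{L^2}\le CA_0(1+t)^{-\frac14-\frac{\al_3}2},\label{decay}\\
\int_0^t(1+s)\big(\|u\|_{H^m}^2+\|(\p_3b,\nabla q)\|_{H^{m-1}}^2\big)\,ds\le CA_0^2(1+t)^{\frac12},\label{diss}\\
\|X(t,\cdot)-\mathrm{id}\|_{W^{1,\infty}}\le CA_0.\label{flow}
\end{gather}
\end{theo}

Since the constants do not depend on $\ep$ and $\eta$, we can also treat the incompressible system
\begin{equation}\label{inc}
\left\{\begin{aligned}
&\eta^2(\p_tu+u\cdot\nabla u)+u+\nabla p=B\cdot\nabla B,\\
&\p_tB+u\cdot\nabla B=B\cdot\nabla u,\qquad\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
For $\eta=0$ these are Moffatt's magnetic relaxation equations with Darcy's law \cite{Brenier2014,BFV}.

\begin{theo}\label{main-inc}
Let $0\le\eta\le\Lambda$, and let $u_0,b_0\in H^m$ be divergence free and satisfy \eqref{small} with $\vro_0=0$. Then \eqref{inc} has a unique global solution $(u,e_3+b)$ with
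\[
(\eta u,b)\in L^\infty(0,\infty;H^m),\qquad u\in L^2(0,\infty;H^m),\qquad(\eta u,b)|_{t=0}=(\eta u_0,b_0).
\]
It satisfies \eqref{decay}--\eqref{flow} with $\vro$ and $q$ omitted.
\end{theo}

The last theorem describes how the field relaxes. The subscript $h$ denotes the first two components. Under \eqref{small}, the initial field lines $s\mapsto\Gamma(a,s)$, $a\in\R^2$, and their total shift $\gamma$ are well defined (see Section \ref{sec-asym}) by
\begin{equation}\label{lines}
\Gamma(a,s)=(a,s)+\int_{-\infty}^s\Big(\frac{B_0}{\rho_0}-e_3\Big)(\Gamma(a,s'))\,ds',\qquad
\gamma(a):=\lim_{s\to+\infty}\big(\Gamma(a,s)-(a,s)\big).
\end{equation}
The line that enters from $x_3=-\infty$ at $a$ leaves through $x_3=+\infty$ at $a+\gamma_h(a)$.

\begin{theo}\label{main-asym}
If $\delta_0=\delta_0(m,P,\Lambda)$ is small enough, then for each solution in Theorem \ref{main} the limit
\begin{equation}\label{profile}
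\Psi(a,z):=\lim_{t\to\infty}\Big\{X\big(t,\Gamma(a,\sqrt t\,z)\big)-(a,\sqrt t\,z)\Big\}
\end{equation}
exists locally uniformly on $\R^3$. It is Lipschitz, $\Psi-\gamma\mathbf 1_{z>0}\in L^2(\R^3)$, and the following hold.
\begin{itemize}
\item[(i)] Each map $a\mapsto a+\Psi_h(a,z)$ preserves area, and for some $p$ with $\nabla_hp\in L^2(\R^3)$,
\[
\p_z^2\Psi_h+\frac z2\p_z\Psi_h=(\nabla_hp)(a+\Psi_h,z),\qquad
\Psi_3=\frac{\gamma_3(a)}{\sqrt\pi}\int_{-\infty}^{z\sqrt{1+\ep^2}/2}e^{-r^2}dr .
\]
The profile $\Psi_h$ is determined by $\gamma_h$ alone.
\item[(ii)] As $t\to\infty$, $X(t,\cdot)$ converges locally uniformly to a bi-Lipschitz map that sends each initial field line onto a vertical line.
\item[(iii)] If $\gamma\not\equiv0$, then $\liminf_{t\to\infty}t^{1/4}\|(\vro,b)(t)\|_{L^2}>0$ and $\int_0^\infty\|\nabla u\|_{L^\infty}dt=\infty$.
\end{itemize}
\end{theo}

\begin{rema}
No symmetry or vanishing moment is imposed on the data, and $u_0$ is only assumed to be small in $H^m$. By (iii), the rate $t^{-1/4}$ in \eqref{decay} is sharp. The first equation in (i) describes a self-similar harmonic map heat flow from the line into the group of area-preserving maps of the plane.
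\end{rema}

\begin{rema}\label{sharp}
Theorem \ref{main} is false if $\ell^1$ is replaced by $\ell^p\cap\ell^2$ with $p>1$. Take $\vro_0=0$, $u_0=0$ and $b_0=L^{-1}f(x_3/L)w(x_h)$. Here $0\le f\in C_c^\infty(0,1)$ has integral one, and $w\in C_c^\infty(\R^2)$ is horizontal, divergence free and equal to $e_1$ on the unit disc. Then $\|b_0\|_{\ell^pH^m}\to0$ as $L\to\infty$ for every $p>1$, and the points $0$ and $e_1+Le_3$ lie on one field line. If $|X-\mathrm{id}|\le\frac14$ for all time, these particles stay on a common field line, at horizontal distance at least $\frac12$ and vertical distance at most $L+1$. Hence $\|b(t)\|_{L^\infty}$ cannot tend to zero. We do not decide whether solutions exist globally for data that are small only in $H^m$.
\end{rema}

Our approach builds on two ideas of Gao, Hu, Peng and Wu \cite{GHPW}, who studied compressible MHD with horizontal and bulk viscosity and with magnetic diffusion in one direction. The first is that $\dv b=0$ separates the magnetic tension from the pressure in the momentum equation, so that each yields an enhanced dissipation. The second is their nonlinear cancellation mechanism: when a multiplier loses a derivative, one gives it weights depending on the solution, chosen so that the offending terms cancel. Their weights are built from the density and the field. Our main weight is the cofactor matrix of the inverse flow map. It allows us to dissipate the full $H^m$ norm of $(\vro,b)$, although the system has no smoothing.

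For the damped Euler equations, global small solutions are classical \cite{STW}, and in one dimension they converge to nonlinear diffusion waves \cite{HsiaoLiu}. The general theory of partially dissipative hyperbolic systems \cite{HN,Yong} requires the Shizuta--Kawashima condition \cite{SK}. For \eqref{mhd} this condition fails at every frequency orthogonal to $e_3$.

For the incompressible system \eqref{inc} with $\eta>0$, stability of a constant field was proved by Wu, Wu and Xu in $\R^2$ \cite{WWX}, by Du, Yang and Zhou in a two-dimensional strip \cite{DYZ}, and by Jiang, Jiang and Zhao in a horizontally periodic three-dimensional layer \cite{JJZ}. In the last two settings the decay is exponential. For $\eta=0$, Beekie, Friedlander and Vicol \cite{BFV} proved stability on $\mathbb T^2$ and found solutions on $\mathbb T^3$ with unbounded current. The closest result to ours is due to Qiao, Wu, Xu and Zhai \cite{QWXZ}. They treat the compressible damped system on the torus, under a Diophantine condition on the background field. Such a condition keeps the frequencies away from the degenerate plane, and it has no counterpart in the whole space. To our knowledge the problem in $\R^3$ was open for each of the three systems considered here.

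More is known for viscous non-resistive fluids. Lin, Xu and Zhang \cite{LXZ} and Xu and Zhang \cite{XZ} used the particle displacement to exhibit a damped wave structure, under an admissibility condition of the type $\gamma\equiv0$. Abidi and Zhang \cite{AZ} removed that condition. For compressible flows see \cite{TW,WW,Zhu,LLWX}. We take the use of the displacement from \cite{LXZ,XZ,TW}, but we cannot use the parabolic gain of regularity available in those works.

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, the positive constants $c,C$ depend only on $m$, $P$ and $\Lambda$. Integrals without a domain are over $\R^3$, repeated Latin indices are summed, and $[\p^\al,f]g=\p^\al(fg)-f\p^\al g$. We abbreviate
\[
U:=(\vro,b),\qquad V:=(\vro,\eta u,b),\qquad Y:=B/\rho .
\]

Section \ref{sec-outline} is an informal guide to the argument. Section \ref{sec-est} contains the a priori estimates. Theorems \ref{main} and \ref{main-inc} are proved in Section \ref{sec-proof}, and Theorem \ref{main-asym} in Section \ref{sec-asym}.

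\section{Difficulties and outline of the approach}\label{sec-outline}

The Alfv\'en and slow modes diffuse only in $x_3$, so the best rates one can expect are $\|\nabla U\|_{L^\infty}\sim t^{-1/2}$ and $\|\nabla u\|_{L^\infty}\sim t^{-1}$. The $H^m$ energy grows at the rate $\|\nabla u\|_{L^\infty}+\|\nabla U\|_{L^\infty}^2\sim t^{-1}$. No part of the decay can therefore be given up to pay for a lost derivative. We prove the sharp rate directly at the highest order, in three steps.

\medskip
\textbf{Step 1: Energy and enhanced dissipation.}
Let $\tau=1+\kappa t$ with $\kappa$ small, and attach the weight $\tau^{1/2}$ to every $\p_3$. Since $\p_3b$ and $\nabla q$ are orthogonal in $L^2$, the momentum equation dissipates both. If we multiply the resulting energy inequality by $\tau$, the only term left uncontrolled is a small multiple of $\|U\|_{H^m}^2$.

\medskip
\textbf{Step 2: The displacement and the nonlinear cancellation.}
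Let $\phi$ solve $D_t\phi=u$ with $\phi|_{t=0}=0$. Up to terms carried over from the data, $B\cdot\nabla\phi=b-\ep\vro e_3$ and $\det(I-\nabla\phi)=1+\ep\vro$. So testing the differentiated momentum equation with $\p^\al\phi$ produces $\|\p^\al U\|_{L^2}^2$. For $|\al|=m$, it also produces terms of the form
\[
\ep^{-1}\int\p^\al q\;\nabla\phi\;\nabla\p^\al\phi\,dx,
\]
which contain one derivative too many. We test instead with $\p^{\al-e_k}\{\operatorname{cof}(I-\nabla\phi)^T\p_k\phi\}$. By Piola's identity its divergence is exactly $-\p^\al\det(I-\nabla\phi)$, and these terms disappear.

\medskip
\textbf{Step 3: The initial braid.}
The terms carried over from the data do not decay, but they remain summable in $x_3$. Hence they only see a localized $H^m$ norm of $U$, which should be of size $t^{-1/2}$. A Sobolev inequality in $x_3$ would cost a derivative. We use a localized cross helicity instead, again with weights that cancel all terms of order $m+1$.

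\medskip
The three steps give a functional $\mathcal L\gtrsim\tau\|V\|_{H^m}^2+\|\phi\|_{H^m}^2$ with $\mathcal L'\lesssim(A_0^2+\delta^3)\tau^{-1/2}$, where $\delta$ is the bootstrap constant. This functional is allowed to grow like $\tau^{1/2}$, and so the critical nonlinear terms cause no logarithmic loss.

\section{Global in time estimates}\label{sec-est}

In this section $A_0>0$, and $(\vro,u,b)$ is a solution of \eqref{eqr} that belongs to $C^1([0,T];H^k)$ for every $k$. The solution $\phi$ of
\[
D_t\phi=u,\qquad\phi|_{t=0}=0,
\]
has the same regularity, and $y:=x-\phi$ is the inverse of $X(t,\cdot)$. For $\kappa\in(0,1]$ let
\[
\tau:=1+\kappa t,\qquad\wn fk^2:=\sum_{|\al|\le k}\tau^{\al_3}\|\p^\al f\|_{L^2}^2 .
\]
The energy and dissipation functionals are
\begin{align*}
\me(t)&:=\tau^{\frac12}\wn Vm^2+\tau^{-\frac12}\|\phi\|_{H^m}^2+\|\phi\|_{\ell^\infty H^m}^2,\\
\md(t)&:=\wn um^2+\wn{(\p_3b,\nabla q)}{m-1}^2 .
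\end{align*}

\begin{prop}\label{prop}
There are $\kappa,\delta_1\in(0,1]$ and $C_*\ge1$, depending only on $m,P,\Lambda$, such that if
\begin{equation}\label{assume}
\sup_{0\le t\le T}\me(t)\le\delta^2,\qquad 0<\delta\le\delta_1,
\end{equation}
then for $0\le t\le T$,
\begin{equation}\label{closed}
\me(t)+\tau(t)^{-\frac12}\int_0^t\tau\md\,ds\le C_*(A_0^2+\delta^3).
\end{equation}
\end{prop}

We assume \eqref{assume} for the rest of the section, with $\delta_1$ small. All constants are independent of $\kappa$ until it is fixed in Section \ref{sec-close}.

\subsection{Preparatory tools}

A product $\prod_i\p^{\beta_i}g_i$ of at most four factors is called \emph{admissible} if $\sum_i(|\beta_i|-1)_+\le m-1$.

\begin{lemm}\label{calc}
For $2\le k\le m$ and $|\al|\le m$,
\begin{gather*}
\|f\|_{L^\infty}\lesssim\tau^{-\frac14}\wn f2,\qquad
\wn{fg}k\lesssim\tau^{-\frac14}\wn fk\wn gk,\\
\tau^{\frac{\al_3}2}\|[\p^\al,f]g\|_{L^2}\lesssim\tau^{-\frac14}\wn fm\wn g{m-1}.
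\end{gather*}
If $F$ is smooth near $0$, $F(0)=0$ and $\|f\|_{L^\infty}$ is small, then $\wn{F(f)}k\le C_F\wn fk$. Every admissible product satisfies, uniformly in $n$,
\begin{equation}\label{adm}
\Big\|\prod_i\p^{\beta_i}g_i\Big\|_{L^2(\Omega_n)}\lesssim\prod_i\|g_i\|_{H^m(\Omega_n)}.
\end{equation}
\end{lemm}

\begin{proof}
The function $\tilde f(x)=f(x_h,\tau^{1/2}x_3)$ satisfies $\|\tilde f\|_{H^k}=\tau^{-1/4}\wn fk$. The first four bounds are the Sobolev and Moser inequalities \cite[Chapter 2]{Majda} for $\tilde f$ and $\tilde g$. An admissible product has the form $\prod\p^{\beta_i'}f_i$, where $f_i$ is $g_i$ or a first derivative of $g_i$, and $\sum|\beta_i'|\le m-1$. Since $m-1>\frac32$, Moser's inequality in $H^{m-1}$, applied to extensions of the $f_i$ from $\Omega_n$, gives \eqref{adm}.
\end{proof}

Since $\tau\ge1$, we have $\|f\|_{H^k}\le\wn fk$ and $\wn{\nabla f}{k-1}\lesssim\wn fk$. By \eqref{assume},
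\begin{equation}\label{basic}
\|V\|_{W^{1,\infty}}\lesssim\tau^{-\frac14}\wn Vm\le\delta\tau^{-\frac12},\qquad
\|u\|_{W^{1,\infty}}\wn Vm\lesssim\delta\tau^{-\frac12}\wn um,
\end{equation}
and $\|\phi\|_{W^{1,\infty}}\lesssim\delta$. In particular $\rho$, $P'(\rho)$ and $B_3$ take values in $[\frac12,2]$. Multiplication by a fixed smooth function of $(\rho,B)$ is bounded on $H^{m-1}_\tau$ and $H^m_\tau$, and $\wn qm\lesssim\wn Um$. From
\begin{equation}\label{dq}
\p q=P'(\rho)\,\p\vro+\ep B\cdot\p b,\qquad\p\in\{\p_t,\p_1,\p_2,\p_3\},
\end{equation}
we get $\wn{\p_3\vro}{m-1}^2\lesssim\md$. Therefore
\begin{equation}\label{control}
\wn{\p_3V}{m-1}^2\lesssim\md,\qquad\wn Vm^2\lesssim\|U\|_{H^m}^2+\tau\md .
\end{equation}
We will often use that $\ddt\int\rho f\,dx=\int\rho D_tf\,dx$, that $B\cdot\nabla$ is skew-symmetric on $L^2$, and that
\begin{equation}\label{frozen}
D_tY=Y\cdot\nabla u,\qquad\p_tb=\curl(u\times B).
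\end{equation}

For $|\al|\le m$ we write $f^\al:=\p^\al f$, and we define
\[
Q_\al:=P'(\rho)\vro^\al+\ep B\cdot b^\al .
\]

\begin{lemm}\label{lem-diff}
For $|\al|\le m$,
\begin{align}
D_t\vro^\al+\ep^{-1}\rho\dv u^\al&=R_1,\label{a1}\\
\rho(\eta^2D_tu^\al+u^\al)-B\cdot\nabla b^\al+\ep^{-1}\nabla Q_\al&=R_2,\label{a2}\\
D_tb^\al-B\cdot\nabla u^\al+B\dv u^\al&=R_3,\label{a3}
\end{align}
where
\begin{equation}\label{rem}
\tau^{\frac{\al_3}2}\|(R_1,R_3)\|_{L^2}\lesssim\delta\tau^{-\frac12}\wn um,\qquad
\tau^{\frac{\al_3}2}\|R_2\|_{L^2}\lesssim\delta\tau^{-\frac12}\wn Vm .
\end{equation}
\end{lemm}

\begin{proof}
Set $r:=\ep^{-1}(P'(\rho)-1)$ and $g:=\ep(\eta^2D_tu+u)=\rho^{-1}(\ep B\cdot\nabla b-\nabla q)$. By Lemma \ref{calc}, $\wn rm+\wn g{m-1}\lesssim\wn Um$. Applying $\p^\al$ to \eqref{eqr} and using \eqref{dq}, we find
\begin{align*}
R_1&=-[\p^\al,u_j]\p_j\vro-[\p^\al,\vro]\dv u,\\
R_3&=-[\p^\al,u_j]\p_jb+[\p^\al,b_j]\p_ju-[\p^\al,b]\dv u,\\
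R_2&=[\p^\al,b_j]\p_jb-\eta^2\rho[\p^\al,u_j]\p_ju-[\p^\al,\vro]g
-[\p^\al,r]\nabla\vro+\vro^\al\nabla r-[\p^\al,b_j]\nabla b_j+b_j^\al\nabla b_j .
\end{align*}
Lemma \ref{calc} bounds the left sides of \eqref{rem} by $C\tau^{-1/4}\wn Vm\wn um$ and $C\tau^{-1/4}\wn Vm^2$, respectively. It remains to use \eqref{basic}.
\end{proof}

\subsection{Energy and enhanced dissipation estimates}

The second half of the next proof is a weighted version of the argument in \cite[Section 3.3]{GHPW}.

\begin{lemm}\label{lem-en}
There are $\kappa_0>0$ and a functional $\mathcal F\simeq\wn Vm^2$ such that, for $\kappa\le\kappa_0$,
\begin{equation}\label{estF}
\ddt(\tau\mathcal F)+c\,\tau\md\le C(\kappa+\delta^2)\wn Vm^2 .
\end{equation}
\end{lemm}

\begin{proof}
\textbf{The energy.} Multiply \eqref{a1}, \eqref{a2} and \eqref{a3} by $\rho^{-1}P'(\rho)\vro^\al$, $u^\al$ and $b^\al$, and add. The first-order terms outside $D_t$ sum to $\dv\{\ep^{-1}Q_\al u^\al-(u^\al\cdot b^\al)B\}$. For a smooth function $F$,
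\[
\int F(\rho)D_t|f|^2dx=\ddt\int F(\rho)|f|^2dx-\int\big(F(\rho)-\rho F'(\rho)\big)\dv u\,|f|^2dx .
\]
Hence $E_\al:=\frac12\int(\rho^{-1}P'(\rho)|\vro^\al|^2+\eta^2\rho|u^\al|^2+|b^\al|^2)dx$ satisfies
\begin{equation}\label{Ealpha}
\ddt E_\al+\int\rho|u^\al|^2dx\lesssim\|\dv u\|_{L^\infty}\|U^\al\|_{L^2}^2+\|(R_1,R_3)\|_{L^2}\|U^\al\|_{L^2}+\|R_2\|_{L^2}\|u^\al\|_{L^2}.
\end{equation}
Let $E:=\sum_{|\al|\le m}\tau^{\al_3}E_\al\simeq\wn Vm^2$. Differentiating the weights contributes at most $C\kappa\wn{\p_3V}{m-1}^2$. By \eqref{basic}, \eqref{control}, \eqref{rem} and Young's inequality,
\begin{equation}\label{estE}
\ddt E+\frac14\wn um^2\le C\kappa\md+C\delta^2\tau^{-1}\wn Vm^2 .
\end{equation}

\textbf{The enhanced dissipation.} The momentum $M:=\rho u$ satisfies $\wn Mm\lesssim\wn um$ and
\begin{equation}\label{mom}
\eta^2\p_tM+M-\p_3b+\ep^{-1}\nabla q=N:=b\cdot\nabla b-\eta^2\dv(\rho u\otimes u),
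\end{equation}
with $\wn N{m-1}\lesssim\delta\tau^{-1/2}\wn Vm$. Put $\Xi:=\ep\nabla q-\p_3b$. For $|\al|\le m-1$ we apply $\p^\al$ to \eqref{mom} and test with $\Xi^\al$. Since $\int\p_3b^\al\cdot\nabla q^\al dx=0$,
\begin{multline*}
\eta^2\ddt\int M^\al\cdot\Xi^\al dx+\|(\p_3b^\al,\nabla q^\al)\|_{L^2}^2\\
=\eta^2\int\big(\p_3M^\al\cdot\p_tb^\al-\ep\,\p_tq^\al\dv M^\al\big)dx+\int(N^\al-M^\al)\cdot\Xi^\al dx .
\end{multline*}
By \eqref{frozen}, \eqref{dq} and $\ep\p_t\vro=-\dv M$, we have $\wn{(\p_tb,\ep\p_tq)}{m-1}\lesssim\wn um$. Let
\[
\mathcal I:=\eta^2\sum_{|\al|\le m-1}\tau^{\al_3}\int M^\al\cdot\Xi^\al dx,\qquad\text{so that }|\mathcal I|\lesssim\wn Vm^2 .
\]
Here the derivatives of the weights contribute at most $C\wn um\wn\Xi{m-1}$. Young's inequality gives
\begin{equation}\label{estI}
\ddt\mathcal I+\frac12\wn{(\p_3b,\nabla q)}{m-1}^2\le C\wn um^2+C\delta^2\tau^{-1}\wn Vm^2 .
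\end{equation}
Take $\mathcal F:=E+\theta_1\mathcal I$ with $\theta_1>0$ small, and then $\kappa_0$ small. By \eqref{estE} and \eqref{estI}, $\mathcal F'+c\md\le C\delta^2\tau^{-1}\wn Vm^2$. Multiplying by $\tau$ gives \eqref{estF}.
\end{proof}

\subsection{Estimates for the displacement}

Define
\[
\omega_n:=A_0^{-1}\sum_{|j-n|\le1}\|(\vro_0,b_0)\|_{H^m(\Omega_j)},\qquad
\mm(t):=\sum_n\omega_n\|U(t)\|_{H^m(\Omega_n)}^2 .
\]
Then $\sum_n\omega_n\le3$.

\begin{lemm}\label{lem-frozen}
We have
\begin{equation}\label{ident}
B\cdot\nabla\phi=b-\ep\vro e_3-S_1,\qquad\det(I-\nabla\phi)=1+\ep(\vro-S_2),
\end{equation}
where $\|(S_1,S_2)\|_{H^m(\Omega_n)}\lesssim A_0\omega_n$ for all $n$.
\end{lemm}

\begin{proof}
We have $D_ty=0$, and $Y\cdot\nabla$ commutes with $D_t$ by \eqref{frozen}. Thus $Y\cdot\nabla y=Y_0\circ y$, where $Y_0=B_0/\rho_0$. Conservation of mass gives $\det\nabla y=\rho/(\rho_0\circ y)$. These two identities are \eqref{ident} with
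\[
S_1=\rho\,\Big(\frac{b_0-\ep\vro_0e_3}{\rho_0}\Big)\circ y,\qquad S_2=\rho\,\Big(\frac{\vro_0}{\rho_0}\Big)\circ y .
\]
Multiplication by $\rho$ and by $\rho_0^{-1}$ is bounded on $H^m(\Omega_n)$, uniformly in $n$. So it suffices to show that
\[
\|f\circ y\|_{H^k(\Omega_n)}\lesssim\sum_{|j-n|\le1}\|f\|_{H^k(\Omega_j)},\qquad0\le k\le m .
\]
For $k=0$ this is a change of variables, since $\|\phi\|_{W^{1,\infty}}\lesssim\delta$. The step from $k-1$ to $k$ follows from $\nabla(f\circ y)=(\nabla f\circ y)(I-\nabla\phi)$, because $\|\nabla\phi\|_{H^{m-1}(\Omega_n)}\lesssim\delta$ and $H^{m-1}(\Omega_n)$ acts boundedly on $H^{k-1}(\Omega_n)$ by multiplication.
\end{proof}

We now define the nonlinear multipliers. Let $(\nabla\phi)_{ij}=\p_j\phi_i$, and let $K(s)$ be the cofactor matrix of $I-s\nabla\phi$. For each $\al$ with $1\le|\al|\le m$ fix an index $k$ with $\al_k\ge1$. Set
\[
(Z_\al)_j:=\p^{\al-e_k}\big(K_{ij}(1)\,\p_k\phi_i\big),\qquad(Z_0)_j:=\int_0^1K_{ij}(s)\,\phi_i\,ds .
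\]

\begin{lemm}\label{lem-Z}
For $|\al|\le m$ and $n\in\mathbb Z$,
\begin{align}
\dv Z_\al&=-\ep(\vro^\al-S_2^\al),\label{Z1}\\
\|Z_\al-\phi^\al\|_{L^2}&\lesssim\delta\|\phi\|_{H^m},\label{Z2}\\
\|D_tZ_\al-u^\al\|_{L^2}&\lesssim\delta\|u\|_{H^m},\label{Z3}\\
\|B\cdot\nabla Z_\al-(b^\al-\ep\vro^\al e_3)\|_{L^2(\Omega_n)}&\lesssim\delta\|U\|_{H^m(\Omega_n)}+A_0\omega_n .\label{Z4}
\end{align}
The bound \eqref{Z4} also holds with $\phi^\al$ in place of $Z_\al$.
\end{lemm}

\begin{proof}
Piola's identity $\p_jK_{ij}(s)=0$ gives
\[
\p_j\big(K_{ij}(1)\p_k\phi_i\big)=-\p_k\det(I-\nabla\phi),\qquad
\p_j\big(K_{ij}(s)\phi_i\big)=-\frac d{ds}\det(I-s\nabla\phi).
\]
Hence $\dv Z_\al=\p^\al\{1-\det(I-\nabla\phi)\}$ for all $|\al|\le m$, and \eqref{Z1} follows from \eqref{ident}.

The difference $Z_\al-\phi^\al$ is a linear combination of admissible products of two or three derivatives of components of $\phi$. So \eqref{Z2} follows from \eqref{adm} and $\|\phi\|_{\ell^\infty H^m}\le\delta$.

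Next let $(L,v)$ be either $(D_t,u)$ or $(B\cdot\nabla,b)$. In both cases
\[
L\p^\beta\phi=\p^\beta L\phi-\sum_{0<\beta'\le\beta}\binom\beta{\beta'}\p^{\beta'}v\cdot\nabla\p^{\beta-\beta'}\phi .
\]
Replacing a factor $\p^\beta\phi$ by any term on the right preserves admissibility, because $(|\beta'|-1)+|\beta-\beta'|=|\beta|-1$. By the Leibniz rule, $LZ_\al-\p^\al L\phi$ and $L\phi^\al-\p^\al L\phi$ are therefore linear combinations of admissible products. Each product has one factor from $L\phi$ or $v$, and between one and three factors from $\phi$. By \eqref{adm},
\[
\|LZ_\al-\p^\al L\phi\|_{L^2(\Omega_n)}+\|L\phi^\al-\p^\al L\phi\|_{L^2(\Omega_n)}\lesssim\delta\|(L\phi,v)\|_{H^m(\Omega_n)} .
\]
The remaining claims follow from $D_t\phi=u$ and Lemma \ref{lem-frozen}.
\end{proof}

\begin{lemm}\label{lem-G}
The functional
\[
\mathcal G:=\sum_{|\al|\le m}\int\rho\Big(\frac12|Z_\al|^2+\eta^2u^\al\cdot Z_\al\Big)dx
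\]
satisfies $\mathcal G(0)=0$, $\mathcal G\ge c\|\phi\|_{H^m}^2-C\wn Vm^2$, and
\begin{equation}\label{estG}
\ddt\mathcal G+c\wn Vm^2\le C\tau\md+CA_0\sqrt\mm+C\delta^3\tau^{-\frac12}.
\end{equation}
\end{lemm}

\begin{proof}
The first two claims follow from $\phi|_{t=0}=0$ and \eqref{Z2}. By \eqref{a2}, the time derivative of the term with index $\al$ is $I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int(B\cdot\nabla b^\al-\ep^{-1}\nabla Q_\al)\cdot Z_\al\,dx,\qquad
I_2=\eta^2\int\rho u^\al\cdot D_tZ_\al\,dx,\\
I_3=\int\big\{R_2+\rho(D_tZ_\al-u^\al)\big\}\cdot Z_\al\,dx .
\end{gather*}

\textbf{The term $I_1$.} Integration by parts and \eqref{Z1} give
\[
I_1=-\int b^\al\cdot(B\cdot\nabla Z_\al)\,dx-\int Q_\al(\vro^\al-S_2^\al)\,dx .
\]
We have $|Q_\al-\vro^\al-\ep b_3^\al|\lesssim\delta|U^\al|$ and
\[
b^\al\cdot(b^\al-\ep\vro^\al e_3)+(\vro^\al+\ep b_3^\al)\vro^\al=|U^\al|^2 .
\]
Applying \eqref{Z4} and Lemma \ref{lem-frozen} on each slab, we obtain
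\[
I_1\le-\|U^\al\|_{L^2}^2+C\delta\|U\|_{H^m}^2+CA_0\sum_n\omega_n\|U\|_{H^m(\Omega_n)} .
\]
The last sum is at most $\sqrt{3\mm}$.

\textbf{The terms $I_2$ and $I_3$.} By \eqref{Z3}, $|I_2|\lesssim\|u\|_{H^m}^2\le\tau\md$. By \eqref{Z2}, \eqref{rem} and \eqref{assume}, $\|Z_\al\|_{L^2}\lesssim\delta\tau^{1/4}$ and $\|R_2\|_{L^2}\lesssim\delta^2\tau^{-3/4}$. Hence
\[
|I_3|\lesssim\delta^3\tau^{-\frac12}+\delta^2\tau^{\frac14}\|u\|_{H^m}\lesssim\delta^3\tau^{-\frac12}+\tau\md .
\]
We sum over $\al$, absorb $C\delta\|U\|_{H^m}^2$, and use \eqref{control}.
\end{proof}

\subsection{Localized cross helicity estimates}

It remains to control $\mm$. We use a localized, differentiated form of $\int u\cdot(B-\rho e_3)\,dx$, the difference between the classical cross helicity \cite{Woltjer} and the vertical momentum.

\begin{lemm}\label{lem-H}
There is a functional $\mathcal H$ with $|\mathcal H|\lesssim\wn Vm^2$ such that
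\begin{equation}\label{estH}
\ddt(\tau^{\frac12}\mathcal H)+c\,\tau^{\frac12}\mm\le C\tau\md+C\wn Vm^2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $\omega(x_3):=\omega_n$ for $n\le x_3<n+1$, and $\chi(x_3):=\int_{-\infty}^{x_3}\omega$. Both functions take values in $[0,3]$. Let $\mathbb Q=\nabla\Delta^{-1}\dv$. For $|\al|\le m$ put
\[
k_\al:=b^\al-\ep Y\vro^\al,\qquad\zeta_\al:=\mathbb Q(\chi b^\al),\qquad\Theta_\al:=\chi k_\al-\zeta_\al,
\]
and define $\mathcal H:=\eta^2\sum_{|\al|\le m}\int\rho u^\al\cdot\Theta_\al\,dx$.

Since $\dv(\chi b^\al)=\omega b_3^\al$, we have $\|\zeta_\al\|_{H^1}+\|\Theta_\al\|_{L^2}\lesssim\wn Vm$. This gives the bound on $\mathcal H$. Since $\mathbb Q$ annihilates curls, \eqref{frozen} gives
\begin{equation}\label{zeta}
\p_t\zeta_\al=-\mathbb Q\big(\omega e_3\times\p^\al(u\times B)\big),\qquad\|\p_t\zeta_\al\|_{L^2}\lesssim\wn um .
\end{equation}
The weight $Y$ makes the terms with $\dv u^\al$ in \eqref{a1} and \eqref{a3} cancel:
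\begin{equation}\label{k}
D_tk_\al=B\cdot\nabla u^\al+R_3-\ep YR_1-\ep\vro^\al\,Y\cdot\nabla u .
\end{equation}
By \eqref{a2}, the time derivative of the term with index $\al$ in $\mathcal H$ is $J_1+J_2+J_3$, where
\begin{gather*}
J_1=\eta^2\int\rho u^\al\cdot D_t\Theta_\al\,dx,\qquad J_2=\int(R_2-\rho u^\al)\cdot\Theta_\al\,dx,\\
J_3=\int(B\cdot\nabla b^\al-\ep^{-1}\nabla Q_\al)\cdot\Theta_\al\,dx .
\end{gather*}

\textbf{The terms $J_1$ and $J_2$.} We have $D_t\Theta_\al=\chi D_tk_\al+\omega u_3k_\al-\p_t\zeta_\al-u\cdot\nabla\zeta_\al$. By \eqref{basic}, \eqref{rem}, \eqref{zeta} and \eqref{k},
\[
\|D_t\Theta_\al-\chi B\cdot\nabla u^\al\|_{L^2}\lesssim\wn um .
\]
Moreover $\int\rho\chi u^\al\cdot(B\cdot\nabla u^\al)dx=-\frac12\int B\cdot\nabla(\rho\chi)|u^\al|^2dx$. Thus $|J_1|\lesssim\eta^2\wn um^2$, and with \eqref{rem},
\[
|J_1|+|J_2|\lesssim\wn um\wn Vm+\delta\tau^{-\frac12}\wn Vm^2 .
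\]

\textbf{The term $J_3$.} The field $\chi b^\al-\zeta_\al$ is orthogonal to gradients. Therefore
\[
J_3=\int(B\cdot\nabla b^\al)\cdot(\chi b^\al-\zeta_\al)\,dx
+\int\chi\vro^\al\big\{Y\cdot\nabla Q_\al-\ep Y\cdot(B\cdot\nabla b^\al)\big\}dx .
\]
Since $\int\p_3b^\al\cdot\zeta_\al\,dx=0$, the first integral equals
\[
-\frac12\int\omega B_3|b^\al|^2dx+\int b^\al\cdot(b\cdot\nabla\zeta_\al)\,dx .
\]
In the second integral the derivatives of $b^\al$ cancel, because $Y$ is parallel to $B$. What remains is
\[
\frac12\int\frac\chi{\rho P'(\rho)}\,B\cdot\nabla|P'(\rho)\vro^\al|^2dx+\ep\int\chi\vro^\al(Y\cdot\nabla b)\cdot b^\al dx .
\]
One more integration by parts and \eqref{basic} give
\[
J_3\le-\frac12\int\omega B_3\Big(|b^\al|^2+\frac{P'(\rho)}\rho|\vro^\al|^2\Big)dx+C\delta\tau^{-\frac12}\wn Vm^2 .
\]
Summing over $\al$, we arrive at
\[
\ddt\mathcal H+c\mm\le C\wn um\wn Vm+C\delta\tau^{-\frac12}\wn Vm^2 .
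\]
Multiplication by $\tau^{1/2}$ and Young's inequality give \eqref{estH}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sec-close}

Take the same constants $c,C$ in \eqref{estF}, \eqref{estG} and \eqref{estH}. For $\mu,\theta>0$ let $\mathcal L:=\mu\tau\mathcal F+\mathcal G+\theta\tau^{1/2}\mathcal H$. Then
\begin{multline*}
\ddt\mathcal L+(\mu c-C-\theta C)\tau\md+\big(c-\theta C-\mu C(\kappa+\delta^2)\big)\wn Vm^2+\theta c\,\tau^{\frac12}\mm\\
\le CA_0\sqrt\mm+C\delta^3\tau^{-\frac12}.
\end{multline*}
First set $\theta=c/(2C)$. Next take $\mu$ so large that the coefficient of $\tau\md$ is at least one and $\mathcal L\gtrsim\tau\wn Vm^2+\|\phi\|_{H^m}^2$. Finally fix $\kappa\le\kappa_0$ and $\delta_1$ so small that the coefficient of $\wn Vm^2$ is nonnegative. Since $CA_0\sqrt\mm\le\theta c\,\tau^{1/2}\mm+C'A_0^2\tau^{-1/2}$, we obtain
\[
\ddt\mathcal L+\tau\md\lesssim(A_0^2+\delta^3)\tau^{-\frac12}.
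\]
We have $\mathcal L(0)\lesssim A_0^2$ and $\int_0^t\tau^{-1/2}ds\le2\kappa^{-1}\tau^{1/2}$. Hence
\begin{equation}\label{integrated}
\tau\wn Vm^2+\|\phi\|_{H^m}^2+\int_0^t\tau\md\,ds\lesssim(A_0^2+\delta^3)\tau^{\frac12}.
\end{equation}

It remains to bound $\|\phi\|_{\ell^\infty H^m}$. Because $\dv B=0$, for every $z\in\R$,
\[
\int_{\{x_3=z\}}B_3|\phi^\al|^2dx_h=2\int_{\{x_3<z\}}\phi^\al\cdot(B\cdot\nabla\phi^\al)\,dx .
\]
By Lemma \ref{lem-Z}, $\|B\cdot\nabla\phi^\al\|_{L^2(\Omega_n)}\lesssim\|U\|_{H^m(\Omega_n)}+A_0\omega_n$. Integrating in $z$ over unit intervals, we get
\[
\|\phi\|_{\ell^\infty H^m}^2\lesssim\|\phi\|_{H^m}\|U\|_{H^m}+A_0\|\phi\|_{\ell^\infty H^m}.
\]
By \eqref{integrated}, the first product is at most $C(A_0^2+\delta^3)$. Thus $\|\phi\|_{\ell^\infty H^m}^2\lesssim A_0^2+\delta^3$, which together with \eqref{integrated} proves \eqref{closed}.\qed

\section{Proofs of Theorems \ref{main} and \ref{main-inc}}\label{sec-proof}

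\begin{proof}[Proof of Theorem \ref{main}]
After its first equation is multiplied by $P'(\rho)/\rho$, system \eqref{eqr} is symmetric hyperbolic in the region $\mathcal O=\{\rho>0,\ P'(\rho)>0\}$. We use the local theory of \cite{Kato} and \cite[Chapter 2]{Majda}. For an integer $k\ge3$, data in $H^k$ with values in a compact subset of $\mathcal O$ generate a unique solution in $C([0,T];H^k)\cap C^1([0,T];H^{k-1})$ for some $T>0$. This solution continues as long as it stays bounded in $W^{1,\infty}$ with values in a compact subset of $\mathcal O$. The constraint $\dv b=0$ persists, since $\p_t\dv b+\dv(u\dv b)=0$.

We may assume $A_0>0$. Suppose first that the data belong to every $H^k$. Put $\delta^2=4C_*A_0^2$, and take $\delta_0$ so small that $\delta\le\delta_1$ and $C_*\delta\le\frac14$. The function $\me$ is continuous and $\me(0)\le A_0^2<\delta^2$. On any interval $[0,T]$ where $\me\le\delta^2$, Proposition \ref{prop} gives $\me\le\delta^2/2$. So this bound holds on the whole interval of existence, the solution is global, and
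\begin{equation}\label{final}
\me(t)+\tau^{-\frac12}\int_0^t\tau\md\,ds\lesssim A_0^2\qquad\text{for all }t\ge0 .
\end{equation}

For general data we mollify at scales less than one. This preserves $\dv b_0=0$ and multiplies $A_0$ by at most three, so we divide $\delta_0$ by three. The corresponding smooth solutions satisfy \eqref{final}. By the $L^2$ estimate for the difference of two Lipschitz solutions of a symmetric hyperbolic system, they converge in $C([0,T];L^2)$ for every $T$. By interpolation they converge in $C([0,T];W^{1,\infty})$, and so the displacements converge uniformly. The limit satisfies \eqref{final} by weak lower semicontinuity. It coincides with the local $H^m$ solution, which is therefore global.

Finally, $\tau\simeq1+t$ and $X(t,\cdot)$ is the inverse of $\mathrm{id}-\phi$. Hence \eqref{final} implies \eqref{decay}--\eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-inc}]
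If $\eta>0$, we solve \eqref{eqr} with data $(0,u_0,b_0)$ and let $\ep\to0$. To reach the case $\eta=0$, we use the data $(0,0,b_0)$ and let $\eta=\ep\to0$. In both cases \eqref{final} holds uniformly. On each interval $[0,T]$, the functions $\vro,b,\phi$ are bounded in $L^\infty H^m$, $u$ is bounded in $L^2H^m$, and $\p_tb,\p_t\phi$ are bounded in $L^2H^{m-1}$. Along a subsequence, $\rho\to1$ uniformly, $b$ and $\phi$ converge in $C([0,T];H^{m-1}_{\rm loc})$, and $u$ converges weakly in $L^2H^m$. This suffices to pass to the limit in the equations for $\rho$, $b$ and $\phi$. We test \eqref{mom} with divergence-free fields. Only the term $\eta^2\rho u\otimes u$ needs attention, and it tends to zero when $\eta\to0$.

For fixed $\eta>0$ we bound the time derivative, as in \cite{KM}. Since $\vro_0=0$ and $\dv u_0=0$, the initial value of $\p_tV$ is independent of $\ep$. Equations \eqref{a1}--\eqref{a3} and the formulas for $R_1,R_2,R_3$ remain valid with $\p_t$ in place of $\p^\al$, and now $|R_j|\le C_\eta|\p_tV|$ pointwise. By \eqref{Ealpha} and Gr\"onwall's inequality, $\p_tV$ is bounded in $L^\infty(0,T;L^2)$ uniformly in $\ep$. So $u$ converges in $C([0,T];L^2_{\rm loc})$, and the limit solves \eqref{inc}.

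The bounds pass to the limit, and \eqref{diss} gives $u\in L^2(0,\infty;H^m)$ by summation over dyadic intervals. For uniqueness, let $(\bar u,\bar b)$ be the difference between $(u,b)$ and another solution in the stated class. Then
\[
\frac12\ddt\|(\eta\bar u,\bar b)\|_{L^2}^2+\|\bar u\|_{L^2}^2\lesssim\|\nabla u\|_{L^\infty}\|(\eta\bar u,\bar b)\|_{L^2}^2+\|\nabla b\|_{L^\infty}\|\bar u\|_{L^2}\|\bar b\|_{L^2},
\]
and the inequalities of Young and Gr\"onwall give $\bar u=\bar b=0$.
\end{proof}

\section{Proof of Theorem \ref{main-asym}}\label{sec-asym}

\textbf{Step 1: Field line coordinates.}
By Sobolev's inequality, $\sum_n\|Y_0-e_3\|_{C^1(\overline\Omega_n)}\lesssim A_0$. So the equation in \eqref{lines} is a contraction on $\{\|\Gamma-\mathrm{id}\|_{L^\infty}\le1\}$. Its solution is a $C^1$ diffeomorphism with $\|\Gamma-\mathrm{id}\|_{W^{1,\infty}}\lesssim A_0$, the limit $\gamma$ exists, and $\nabla\Gamma\to I$ as $s\to-\infty$. Since $\p_s\Gamma=Y_0(\Gamma)$ and $\dv(\rho_0Y_0)=0$, Liouville's formula shows that $\rho_0(\Gamma)\det\nabla\Gamma$ is independent of $s$. Hence it equals one.

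Let $\mx(t,a,s):=X(t,\Gamma(a,s))$ and $W:=\mx-(a,s)$. Then $\|W(t)\|_{W^{1,\infty}}\lesssim A_0$, and
\[
\p_tW=u\circ\mx,\qquad\p_sW=(Y-e_3)\circ\mx,\qquad(\rho\circ\mx)\det\nabla\mx=1,\qquad W(t)-W(0)=\phi\circ\mx .
\]
For any function $f$ on $[0,\infty)\times\R^3$ write $f^\lambda(t,\cdot,z):=f(\lambda^2t,\cdot,\lambda z)$. Set
\[
\mx_\lambda:=(a+W_h^\lambda,\,z+\lambda^{-1}W_3^\lambda),\qquad G_\lambda:=\lambda^2\ep^{-1}(\nabla q)^\lambda .
\]
The map $\mx_\lambda$ pushes $da\,dz$ forward to $\rho^\lambda dx$. The momentum equation becomes
\begin{equation}\label{scaled}
\lambda^{-2}\eta^2\p_t^2W^\lambda+\p_tW^\lambda=\p_z(\lambda b^\lambda\circ\mx_\lambda)-(G_\lambda/\rho^\lambda)\circ\mx_\lambda .
\end{equation}

\textbf{Step 2: Compactness.}
Let $J\subset(0,\infty)$ be a compact interval. In this step bounds may depend on $J$ and $\ep$. For $t\in J$ and large $\lambda$ we have $\|f^\lambda(t)\|_{H^k}\simeq\lambda^{-1/2}\wn{f(\lambda^2t)}k$. By \eqref{final}, $\int_{\lambda^2J}\md\,dt\lesssim\lambda^{-1}$. Hence
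\[
\lambda U^\lambda\text{ is bounded in }L^\infty(J;H^3),\qquad
(\lambda^2u^\lambda,G_\lambda)\text{ is bounded in }L^2(J;H^2).
\]
Since $\|q\|_{L^\infty}^2\lesssim\|\nabla q\|_{H^1}^2\le\md$, we also have $\lambda q^\lambda\to0$ in $L^2(J;L^\infty)$.

It follows that $\p_zW^\lambda$ is bounded in $L^\infty(J;L^2\cap L^\infty)$ and $\p_tW^\lambda$ in $L^2(J;L^2\cap L^\infty)$. So every sequence $\lambda\to\infty$ has a subsequence along which $W^\lambda\to\overline W$ locally uniformly on $(0,\infty)\times\R^3$, and $G_\lambda\rightharpoonup G$ in $L^2_{\rm loc}(0,\infty;H^2)$. The limit $\overline W$ inherits these bounds. We have $\curl_hG_h=0$, and $G_3=0$ because $(G_\lambda)_3=\ep^{-1}\p_z(\lambda q^\lambda)$.

The maps $\mx_\lambda$ converge to $\overline\mx:=(a+\overline W_h,z)$. This is a homeomorphism for each $t$, since $|\nabla_a\overline W|\le\frac12$. All these maps stay at bounded distance from the identity, so their inverses also converge locally uniformly. Since $\rho^\lambda\to1$, the map $\overline\mx$ preserves volume. Thus $a\mapsto a+\overline W_h(t,a,z)$ preserves area for every $(t,z)$.

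Let $\mathsf D:=\operatorname{diag}(1,1,(1+\ep^2)^{-1})$. The definitions of $Y$ and $q$ give
\[
b=\mathsf D(Y-e_3+\ep qe_3)+O(|U|^2).
\]
Therefore $\lambda b^\lambda\circ\mx_\lambda-\mathsf D\p_zW^\lambda\to0$ in $L^2(J;L^\infty)$. For a test function $\varphi$, the last term of \eqref{scaled} contributes $\iint G_\lambda\cdot(\varphi\circ\mx_\lambda^{-1})\,dx\,dt$, and $\varphi\circ\mx_\lambda^{-1}$ converges strongly in $L^2$. We conclude that
\begin{equation}\label{limit}
\p_t\overline W=\mathsf D\,\p_z^2\overline W-G\circ\overline\mx .
\end{equation}

\textbf{Step 3: Scale invariant bounds.}
We claim that, with constants depending only on $m,P,\Lambda$,
\begin{equation}\label{invariant}
\|\overline W(t)-\gamma\mathbf 1_{z>0}\|_{L^2}^2\lesssim A_0^2t^{\frac12},\qquad
\|\nabla_hG_h(t)\|_{L^\infty}\lesssim A_0^2t^{-1},
\end{equation}
the second bound for almost every $t$. By \eqref{final},
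\[
\|W^\lambda(t)-W^\lambda(0)\|_{L^2}^2\lesssim\lambda^{-1}\|\phi(\lambda^2t)\|_{L^2}^2\lesssim A_0^2(\lambda^{-2}+t)^{\frac12}.
\]
Since $W^\lambda(0)\to\gamma\mathbf 1_{z>0}$ for $z\ne0$, Fatou's lemma gives the first bound.

For the second, let $\sigma:=\p_ib_j\p_jb_i$. The divergence of \eqref{mom} is
\[
\ep^{-1}\Delta q=\sigma+\ep(\eta^2\p_t^2\vro+\p_t\vro)-\eta^2\p_i\p_j(\rho u_iu_j).
\]
We rescale and multiply by $\lambda^2$. The left side converges to $\dv_hG_h$ in distributions. The last two terms converge to zero, because $\vro^\lambda\to0$ and $\lambda^2|u^\lambda|^2\to0$ in $L^1_{\rm loc}$. Hence $\lambda^2\sigma^\lambda\to\dv_hG_h$ in distributions.

By Lemma \ref{calc} and \eqref{final}, $\wn\sigma2\lesssim A_0^2\tau^{-3/4}$. So for $\lambda^2t\ge1$ the function $\lambda^2\sigma^\lambda(t,x_h,\sqrt t\,z)$ has $H^2(\R^3)$ norm at most $CA_0^2/t$. The same holds for $(\dv_hG_h)(t,x_h,\sqrt t\,z)$. Since $\curl_hG_h=0$, Plancherel's theorem extends this bound to $\nabla_hG_h$, and Sobolev's inequality proves \eqref{invariant}. We also see that $G_h(t,\cdot,z)\in H^3(\R^2)$ for almost every $(t,z)$.

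\medskip
\textbf{Step 4: Uniqueness of the limit.}
We use an observation of Brenier \cite{Brenier1989}. Let $\Phi,\Phi'$ be area-preserving maps of $\R^2$ with $\Phi-\Phi'\in L^2$, and let $g\in H^3(\R^2)$ be curl free. Then
\begin{equation}\label{taylor}
\Big|\int_{\R^2}g(\Phi)\cdot(\Phi'-\Phi)\,da\Big|\le\frac12\|\nabla g\|_{L^\infty}\|\Phi-\Phi'\|_{L^2}^2 .
\end{equation}
If $g=\nabla p$ with $p$ a Schwartz function, this follows from $\int p(\Phi')\,da=\int p(\Phi)\,da$ and Taylor's formula. Such gradients are dense among curl-free fields in $H^3$, which gives the general case.

Let $\overline W$ and $\overline W'$ be two limits as in Step 2. They may come from different solutions and different $\ep,\eta$, provided $\gamma_h$ is the same. By \eqref{invariant}, $w:=\overline W_h-\overline W_h'$ satisfies $\|w(t)\|_{L^2}^2\lesssim t^{1/2}$. Also $\p_tw,\p_zw\in L^2_{\rm loc}(0,\infty;L^2)$. We test the difference of the equations \eqref{limit} with $w$, and apply \eqref{taylor} on each horizontal plane. If $\delta_0$ is small, \eqref{invariant} gives
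\[
\ddt\|w\|_{L^2}^2\le\big(\|\nabla_hG_h\|_{L^\infty}+\|\nabla_hG_h'\|_{L^\infty}\big)\|w\|_{L^2}^2\le\frac1{4t}\|w\|_{L^2}^2 .
\]
Thus $t^{-1/4}\|w\|_{L^2}^2$ is nonincreasing. It tends to zero as $t\to0$, so $w=0$.

The component $\overline W_3$ is a bounded solution of $\p_t\overline W_3=(1+\ep^2)^{-1}\p_z^2\overline W_3$ with initial value $\gamma_3\mathbf 1_{z>0}$. It is therefore given by the heat kernel.

\medskip
\textbf{Step 5: Conclusion.}
By Step 4 the whole family $W^\lambda$ converges. Since $(W^\lambda)^{\lambda'}=W^{\lambda\lambda'}$, the limit is self-similar: $\overline W(t,a,z)=\Psi(a,z/\sqrt t)$ with $\Psi=\overline W(1,\cdot)$. Evaluating $W^\lambda$ at time one gives \eqref{profile}. The stated properties of $\Psi$ and assertion (i) follow from Steps 2--4.

For fixed $(a,s)$ we have $W(t,a,s)=W^{\sqrt t}(1,a,s/\sqrt t)\to\Psi(a,0)$, locally uniformly. So $X(t,\cdot)\to X_\infty$, where $X_\infty(\Gamma(a,s))=(a,s)+\Psi(a,0)$. By \eqref{flow} this map is bi-Lipschitz. This proves (ii).

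Finally let $\gamma\not\equiv0$. Since $\Psi-\gamma\mathbf 1_{z>0}\in L^2(\R^3)$, the profile $\Psi$ is not independent of $z$. By weak lower semicontinuity,
\[
0<\|\p_z\Psi\|_{L^2}^2\le\liminf_{t\to\infty}t^{\frac12}\int\rho|Y-e_3|^2dx\lesssim\liminf_{t\to\infty}t^{\frac12}\|U(t)\|_{L^2}^2 .
\]
Suppose that $\nabla u\in L^1(0,\infty;L^\infty)$. Since $|\p_t\nabla_aW|\lesssim\|\nabla u\|_{L^\infty}$, the function $\overline W(2)-\overline W(1)$ is then independent of $a$. It belongs to $L^2(\R^3)$, so it vanishes. Thus $\Psi(a,z)=\Psi(a,z/\sqrt2)$, and iteration gives $\Psi(a,z)=\Psi(a,0)$. This contradiction proves (iii).\qed

\end{document}
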